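\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\title{The Parameters of Bonnet-Myers Sharp Irregular Graphs of Diameter 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Lu showed that a Bonnet-Myers sharp irregular graph of diameter $3$ has two vertices of degree $2r+t$, while the others have degree $3(r+1)$, where $1\leq t\leq \frac r2+2$. They gave examples with $t=1,2$ and suspected that only a few values of $t$ are possible. We determine the range of these parameters up to a constant factor in $r$. Every such graph satisfies $r+2\geq (t-1)2^{t-8}$, and such a graph exists whenever $r\geq 5000\,t2^t$. Thus every positive integer $t$ occurs, and the largest $t$ for a given $r$ is $\log_2 r-\log_2\log_2 r+O(1)$.
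\end{abstract}

\section{Introduction}
A positive lower bound on the Ricci curvature of a complete Riemannian manifold forces an upper bound on its diameter. This is the Bonnet-Myers theorem \cite{Myers}. Ollivier \cite{Ollivier} used optimal transport to define a curvature for which the theorem holds in discrete spaces, and Lin, Lu, and Yau \cite{LLY} modified his definition for graphs. This paper concerns the graphs that attain the resulting diameter bound.

All graphs are finite and simple. In a connected graph $G=(V,E)$, we write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, $d_v$ for its degree, and $d(u,v)$ for the distance. Neighborhoods in any other graph carry a subscript. If $m_1,m_2\colon V\to[0,\infty)$ have the same total mass, their {\em transportation distance} is
\[W(m_1,m_2)=\min_\sigma\sum_{u,v}\sigma(u,v)d(u,v),\]
where $\sigma$ ranges over the nonnegative functions on $V\times V$ with marginals $m_1$ and $m_2$. Let $m_v^\alpha$ put mass $\alpha$ on $v$ and mass $(1-\alpha)/d_v$ on each neighbor of $v$. The {\em Lin-Lu-Yau curvature} of an edge $uv$ is
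\[\kappa(u,v)=\lim_{\alpha\to1}\frac{1-W(m_u^\alpha,m_v^\alpha)}{1-\alpha}.\]
We denote its minimum over all edges by $\kappa_{min}$.

\begin{lemma}\cite{LLY, Ollivier}\label{lem:BM}
If $G$ is connected and $\kappa_{min}>0$, then ${\rm diam}(G)\leq 2/\kappa_{min}$.
\end{lemma}

When equality holds, $G$ is called {\em Bonnet-Myers sharp}, and two vertices at distance ${\rm diam}(G)$ form a pair of {\em poles}.

The regular case is now understood. Cushing, Kamtue, Koolen, Liu, M\"unch, and Peyerimhoff \cite{CKKLMP} classified the regular Bonnet-Myers sharp graphs in which every vertex is a pole. The last assumption was removed by Kamtue \cite{Kamtue} for diameter $3$, and recently by Ding, Kamtue, Liu, and Zhou \cite{DKLZ} for every diameter. Exactly four of these graphs have diameter $3$.

Much less is known about irregular graphs. Cushing and Stone \cite{CS} settled diameter $2$, found examples of diameters $3$, $4$, and $6$ among antitrees, and asked which irregular graphs of diameter at least $3$ are Bonnet-Myers sharp. For diameter $3$, Li and Lu obtained the following description.

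\begin{theorem}[\cite{LL}, Theorem 6 and its proof]\label{thm:LL}
Let $G$ be a Bonnet-Myers sharp irregular graph of diameter $3$. Then $G$ has exactly one pair of poles $x,y$, and $V$ is the disjoint union of $\{x\}$, $A=N(x)$, $B=N(y)$, and $\{y\}$. There are integers $r\geq 0$ and $t$ with
\begin{equation}\label{eq:LL}
1\leq t\leq \frac r2+2
\end{equation}
such that the following hold.
\begin{enumerate}
\item $|A|=|B|=2r+t$.
\item Each vertex of $A\cup B$ has $2r$ neighbors on its own side and $r+2$ neighbors on the other side. In particular, its degree is $3(r+1)$.
\item For $u\in A$ and $v\in B$, each of the sets $N(u)\cap B$ and $N(v)\cap A$ induces the complement of a graph of maximum degree at most $1$.
\end{enumerate}
\end{theorem}

We call $(r,t)$ {\em realizable} if it arises from some graph in Theorem \ref{thm:LL}. Li and Lu realized $(r,1)$ and $(r,2)$ for every $r\geq1$. They raised the problem of finding all realizable pairs, and suspected that $t$ takes only a few values. We know of no later improvement of \eqref{eq:LL}, and of no earlier example with $t\geq3$.

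Our first result replaces the linear bound \eqref{eq:LL} by a logarithmic one.

\begin{theorem}\label{thm:upper}
If $(r,t)$ is realizable, then $r+2\geq (t-1)2^{t-8}$.
\end{theorem}

Our second result shows that this is best possible up to a constant factor. It also shows, contrary to the suspicion above, that every $t$ occurs, and that there is no divisibility obstruction once $r$ is large.

\begin{theorem}\label{thm:construction}
If $t\geq1$ and $r\geq5000\,t2^t$ are integers, then $(r,t)$ is realizable.
\end{theorem}

Solving the two inequalities for $t$ gives the following.

\begin{corollary}
The largest $t$ for which $(r,t)$ is realizable equals
\[\log_2r-\log_2\log_2r+O(1)\qquad\mbox{as } r\to\infty.\]
The smallest Bonnet-Myers sharp irregular graph of diameter $3$ with parameter $t$ has $\Theta(t2^t)$ vertices.
\end{corollary}

We do not obtain the exact list of realizable pairs. However, since $2^{13}>5000$, the two theorems decide all but at most $21$ values of $t$ for each $r$. We have not tried to optimize the constants.

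Section 2 recalls the curvature formula of Li and Lu and derives the local properties that we need. Theorem \ref{thm:upper} is proved in Section 3. In Section 4, we show how to obtain a Bonnet-Myers sharp graph from a suitable $\pm1$ matrix. Section 5 constructs these matrices and proves Theorem \ref{thm:construction}.

\section{Notation and Lemmas on Bonnet-Myers sharp graphs}
Let $uv$ be an edge with $d_u\leq d_v$, and put $\lambda=d_v/d_u$. Define
\[
\nu_u(w)=\begin{cases}
\lambda&\mbox{if } w\in N(u)\setminus N[v],\\
\lambda-1&\mbox{if } w\in N(u)\cap N[v],\\
0&\mbox{otherwise,}
\end{cases}
\qquad
\nu_v(w)=\begin{cases}
1&\mbox{if } w\in N(v)\setminus N[u],\\
0&\mbox{otherwise.}
\end{cases}
\]
After rescaling the masses, the formula in \cite[Theorem 4]{LL}, which builds on \cite{BCLMP}, reads
\[\kappa(u,v)=1+\frac{1-W(\nu_u,\nu_v)}{d_v}.\]
We will only use it with $d_v=3(r+1)$. In that case it says
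\begin{equation}\label{eq:test}
\kappa(u,v)\geq\frac23\quad\Longleftrightarrow\quad W(\nu_u,\nu_v)\leq r+2.
\end{equation}

In this section and the next, $G$ is a graph as in Theorem \ref{thm:LL}. We put
\[m=2r+t,\qquad k=t-1,\qquad h=t-4.\]
Let $P$ and $Q$ be the complements of $G[A]$ and $G[B]$. Both are $k$-regular graphs on $m$ vertices. For an edge $e=uu'$ of $P$, define
\[Z^+(e)=B\cap N(u)\cap N(u'),\qquad Z^-(e)=B\setminus(N(u)\cup N(u')),\qquad q_e=|Z^+(e)|.\]
For an edge of $Q$, we make the same definitions with $A$ in place of $B$.

\begin{lemma}\label{lem:basic}
Let $e$ be an edge of $P\cup Q$.
\begin{enumerate}
\item We have $q_e\geq2$ and $|Z^-(e)|=q_e+h$.
\item If another edge $e'$ of $P\cup Q$ shares an end with $e$, then $Z^+(e)\cap Z^+(e')=\emptyset$.
\item In the graph $P\cup Q$, every vertex of $Z^+(e)$ has at least $k-2=h+1$ neighbors in $Z^-(e)$.
\end{enumerate}
\end{lemma}

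The bound $q_e\geq2$ and item 2 are the facts from which Li and Lu deduce \eqref{eq:LL}. We include their short proofs.

\begin{proof}
By symmetry, let $e=uu'\in E(P)$. For the edge $xu$ we have $\lambda=3(r+1)/m>1$ by \eqref{eq:LL}. The distributions $\nu_x$ and $\nu_u$ have disjoint supports and total mass $r+2$. By \eqref{eq:test}, an optimal coupling therefore moves mass only along edges. The vertex $u'$ has mass $\lambda>1$, and each vertex of $N(u)\cap B$ receives mass $1$. Hence $q_e\geq2$. Also, $|Z^-(e)|=m-2(r+2)+q_e=q_e+h$.

If $v\in Z^+(e)\cap Z^+(e')$, then $P[N(v)\cap A]$ contains both $e$ and $e'$. This contradicts item 3 of Theorem \ref{thm:LL}.

Finally, let $v\in Z^+(e)$. By the same item, $v$ has at most one $Q$-neighbor in $N(u)$ and at most one in $N(u')$. Its other $Q$-neighbors lie in $Z^-(e)$.
\end{proof}

For $t\geq2$, let $q$ be the minimum of $q_e$ over all edges of $P\cup Q$. Consider the $k$ edges $e$ of $P$ at a vertex $u$. Their sets $Z^+(e)$ are disjoint subsets of $N(u)\cap B$, so
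\begin{equation}\label{eq:kq}
r+2\geq(t-1)q.
\end{equation}
Our aim is to show that $q$ is exponentially large in $t$. The next two lemmas give a quadratic bound. Let $\mu$ be the largest number of common neighbors of two distinct vertices in $P\cup Q$.

\begin{lemma}\label{lem:codegree}
If $t\geq4$, then $\mu\leq2+\frac hq$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ have common neighbors $w_1,\ldots,w_\mu$, say in $Q$. Label them so that $f=v_2w_1$ has the smallest value $q_f$ among the edges $v_jw_i$.

Let $i\geq2$ and $a\in Z^+(v_1w_i)$. The graph $Q[N(a)\cap B]$ has maximum degree at most $1$ and contains the edge $v_1w_i$. Hence it contains neither $w_1$ nor $v_2$, that is, $a\in Z^-(f)$. The sets $Z^+(v_1w_i)$ are disjoint by Lemma \ref{lem:basic}. Therefore
\[q_f+h=|Z^-(f)|\geq(\mu-1)q_f,\]
and $\mu\leq2+h/q_f\leq 2+h/q$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
If $t\geq10$, then $2q+h\geq h^2$.
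\end{lemma}

\begin{proof}
We begin with the counting argument of Corr\'adi \cite{Corradi}. Choose $e$ with $q_e=q$. For each vertex of $Z^+(e)$, select exactly $h+1$ of its $(P\cup Q)$-neighbors in $Z^-(e)$. Let $n_w$ be the number of times that $w\in Z^-(e)$ is selected. Then
\[\sum_wn_w=q(h+1),\qquad\sum_wn_w^2\leq q(h+1)+q(q-1)\mu.\]
The Cauchy-Schwarz inequality gives $q(h+1)^2\leq(q+h)\big(h+1+(q-1)\mu\big)$. This rearranges to $(q-1)h(h+1)\leq(q-1)(q+h)\mu$. Since $q\geq2$, we get
\begin{equation}\label{eq:corradi}
h(h+1)\leq(q+h)\mu.
\end{equation}
Substituting the bound of Lemma \ref{lem:codegree} yields $\varphi(q)\geq0$, where
\[\varphi(\xi)=2\xi^2-h(h-2)\xi+h^2.\]
As $h\geq6$, both $\varphi(2)=8+4h-h^2$ and $\varphi(h)=h^2(5-h)$ are negative. By convexity, $\varphi$ is negative on $[2,h]$. Thus $q>h$, and Lemma \ref{lem:codegree} gives $\mu\leq2$. The claim now follows from \eqref{eq:corradi}.
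\end{proof}

{\bf Remark:} Irregularity enters through the inequality $q\geq2$, and it is needed. The Gosset graph is a regular Bonnet-Myers sharp graph that satisfies items 1--3 of Theorem \ref{thm:LL} with $(r,t)=(8,11)$. It has $q=1$ and violates the inequality of Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:upper}}
If an $n$-vertex graph can be taken apart by repeatedly removing cuts that are matchings, then it has at most $\frac12n\log_2n$ edges. This idea goes back to Graham \cite{Graham}. The cuts available to us need not be matchings, so we use a weighted version of his induction.

Assume $t\geq10$, and put
\[z=2q+h,\qquad\theta=\frac{k-1}{k}\cdot\frac{2q}{z}.\]
For $a\in A$ and $f\in E(Q)$, define
\[
\omega(a,f)=\begin{cases}
1&\mbox{if } a\in Z^+(f),\\
\frac1k|N_P(a)\cap Z^+(f)|&\mbox{if } a\in Z^-(f),\\
0&\mbox{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:weights}
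The weights have the following properties.
\begin{enumerate}
\item For $a\in A$ and $v\in B$, we have $\sum_{f\ni v}\omega(a,f)\leq1$.
\item For $f\in E(Q)$, we have $\sum_{a\in A}\omega(a,f)\geq\theta\,|Z^+(f)\cup Z^-(f)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $Z^+(f)$ with $f\ni v$ are disjoint. If $av\in E(G)$, then $a$ lies in at most one of them and in none of the corresponding sets $Z^-(f)$. If $av\notin E(G)$, then $a$ lies in none of them, and the sum is at most $|N_P(a)|/k=1$. This proves item 1.

By Lemma \ref{lem:basic}, at least $(k-2)q_f$ edges of $P$ join $Z^+(f)$ to $Z^-(f)$. Since $q_f\geq q$ and $h>0$, we obtain
\[\sum_{a\in A}\omega(a,f)\geq q_f+\frac{k-2}{k}q_f=\frac{k-1}k\cdot2q_f\geq\theta(2q_f+h).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:sparse}
Every bipartite subgraph $H$ of $Q$ on $n\geq1$ vertices satisfies
\[\theta\,|E(H)|\leq\tfrac12n\log_2n.\]
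\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that $H$ has an edge. Let $U,U'$ be a bipartition of $H$. Each $a\in A$ splits $V(H)$ into the set
\[V_a=(U\cap N(a))\cup(U'\setminus N(a))\]
and its complement. An edge $f$ of $H$ crosses this cut exactly when $a$ is adjacent to both of its ends or to neither, that is, when $a\in Z^+(f)\cup Z^-(f)$. In particular, $\omega(a,f)=0$ unless $f$ crosses the cut. Let $e_a$ be the number of crossing edges. Item 2 of Lemma \ref{lem:weights} gives
\[\sum_{a\in A}\sum_{f\in E(H)}\omega(a,f)\geq\theta\sum_{a\in A}e_a>0.\]
Hence some $a$ has $e_a>0$ and $\theta e_a\leq\sum_{f\in E(H)}\omega(a,f)$.

Let $1\leq n_1\leq n_2$ be the sizes of the two sides of this cut. Every crossing edge has an end on the smaller side, so $\theta e_a\leq n_1$ by item 1 of Lemma \ref{lem:weights}. Applying the induction hypothesis to the two sides, we have
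\[\theta\,|E(H)|\leq\tfrac12n_1\log_2n_1+\tfrac12n_2\log_2n_2+n_1\leq\tfrac12n\log_2n.\]
The last step is the inequality $-p\log_2p-(1-p)\log_2(1-p)\geq2p$ at $p=n_1/n$, which holds on $[0,\frac12]$ by concavity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The case $t=1$ is trivial. For $t\geq2$, it suffices by \eqref{eq:kq} to show $q\geq2^{t-8}$. If $t\leq9$, this follows from $q\geq2$.

Let $t\geq10$. By symmetry, we may assume $q=q_e$ for an edge $e$ of $P$. The edges of $Q$ between $Z^+(e)$ and $Z^-(e)$ form a bipartite graph with $z$ vertices and at least $(k-2)q$ edges. By Lemma \ref{lem:sparse} and the bound $z\geq h^2$ of Lemma \ref{lem:quadratic},
\[\log_2z\geq\frac{(k-1)(k-2)}{k}\left(\frac{2q}z\right)^2\geq h\left(1-\frac hz\right)^2\geq h\left(1-\frac1h\right)^2\geq h-2.\]
Therefore $q=\frac{z-h}2\geq\frac z4\geq2^{h-4}=2^{t-8}$.
\end{proof}

\section{Notation and Lemmas on sign matrices}
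We now reverse the direction. Let $P$ and $Q$ be graphs on disjoint sets $A$ and $B$ of equal size. Let $S=(s(a,b))$ be an $A\times B$ {\em sign matrix}, that is, a matrix with entries $\pm1$. We define a graph $G(P,Q,S)$ on $\{x\}\cup A\cup B\cup\{y\}$ as follows. Join $x$ to all of $A$ and $y$ to all of $B$. Place the complement of $P$ on $A$ and the complement of $Q$ on $B$. Finally, join $a\in A$ to $b\in B$ when $s(a,b)=1$.

We say that $S$ is {\em compatible} with $(P,Q)$ if the positive positions of each column induce a subgraph of $P$ of maximum degree at most $1$, and the positive positions of each row do the same in $Q$. This is item 3 of Theorem \ref{thm:LL}. We will show that the necessary conditions of that theorem become sufficient under a mild pseudorandomness assumption. Write $s_a$ for the row indexed by $a$.

\begin{definition}
Let $\rho$ be a positive integer and $n\geq2$. An $n\times n$ sign matrix is {\em $\rho$-spread} if both it and its transpose have the following properties.
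\begin{enumerate}
\item[(S1)] Every row sum has absolute value at most $\rho$.
\item[(S2)] $|\langle s_a,s_{a'}\rangle|\leq n-100\rho$ whenever $a\neq a'$.
\item[(S3)] For each $a$, at most $\rho$ indices $a'$, including $a$ itself, satisfy $\langle s_a,s_{a'}\rangle>n/10$.
\end{enumerate}
\end{definition}

Note that (S2) forces $n\geq100\rho$.

\begin{lemma}\label{lem:spread}
Let $S$ be a $\rho$-spread $n\times n$ sign matrix.
\begin{enumerate}
\item In any two distinct rows, each of the four sign patterns occurs in at least $24\rho$ columns.
\item If $S$ equals $-1$ on $X\times Y$ and $|Y|\geq n/5$, then $|X|<10\rho$.
\item Fix a row $a_0$ and a column $b_0$. Suppose that
\[X\subseteq\{a\neq a_0\colon s(a,b_0)=-1\},\qquad Y\subseteq\{b\neq b_0\colon s(a_0,b)=-1\},\]
and $|X|=|Y|\geq\frac n2-2\rho$. Then there is a bijection $\pi\colon X\to Y$ with $s(a,\pi(a))=1$ for all $a\in X$.
\end{enumerate}
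\end{lemma}

\begin{proof}
For rows $a\neq a'$ and signs $\delta,\delta'$, the number of columns with pattern $(\delta,\delta')$ is
\[\frac14\sum_b(1+\delta s(a,b))(1+\delta's(a',b))\geq\frac{n-2\rho-(n-100\rho)}4\geq24\rho.\]

For item 2, suppose $|X|\geq10\rho$. By (S3), we can greedily choose ten rows in $X$ with pairwise inner products at most $n/10$. Their sum has squared length at most $10n+90\cdot\frac n{10}=19n$. It equals $-10$ on $Y$, so $100|Y|\leq19n$, a contradiction.

Suppose item 3 fails. By Hall's theorem, there are nonempty sets $X'\subseteq X$ and $Y'\subseteq Y$ such that $S$ equals $-1$ on $X'\times Y'$ and $|X'|+|Y'|>\frac n2-2\rho$. Transposing if necessary, assume $|Y'|\geq|X'|$. Then $|Y'|>\frac n4-\rho>\frac n5$, so $|X'|<10\rho$ by item 2. The row $a_0$ has at most $\frac{n+\rho}2$ negative entries. By item 1, a row of $X'$ is positive in at least $24\rho$ of these columns, and those columns are not in $Y'$. Hence
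\[|X'|+|Y'|<10\rho+\frac{n+\rho}2-24\rho<\frac n2-2\rho,\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $r\geq t\geq3$, $m=2r+t$, $k=t-1$, and $\rho\geq k$. Let $P$ and $Q$ be $k$-regular graphs on $m$ vertices. Suppose that $S$ is $\rho$-spread, is compatible with $(P,Q)$, and has exactly $r+2$ positive entries in every row and column. Then $G=G(P,Q,S)$ is a Bonnet-Myers sharp irregular graph of diameter $3$ with parameters $(r,t)$.
\end{proposition}

\begin{proof}
The vertices $x,y$ have degree $m$, and all others have degree $3(r+1)>m$. The graph is connected and $d(x,y)=3$. By Lemma \ref{lem:BM}, it is enough to prove $\kappa_{min}\geq\frac23$. By \eqref{eq:test}, we must find a coupling of cost at most $r+2$ for every edge. The hypotheses are symmetric in $A$ and $B$, so there are three cases.

\medskip
{\bf Case 1:} an edge $xu$ with $u\in A$. Here $1<\lambda=3(r+1)/m\leq\frac32$. The distribution $\nu_x$ equals $\lambda$ on $N_P(u)$ and $\lambda-1$ on the rest of $A$. Thus $\nu_x(X)\leq\frac12|X|+\rho$ for every $X\subseteq A$. The distribution $\nu_u$ equals $1$ on the $r+2$ vertices of $B_u=N(u)\cap B$. We show that all mass can be moved along edges. After clearing denominators, Hall's theorem reduces this to the inequality
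\begin{equation}\label{eq:hall}
\nu_x(X)+|Y|\leq r+2
\end{equation}
for all $X\subseteq A$ and $Y\subseteq B_u$ such that $S$ equals $-1$ on $X\times Y$.

This is clear if $X$ or $Y$ is empty, so assume that neither is. Then $u\notin X$. If $|X|<10\rho$, then $\nu_x(X)<6\rho$, while $|Y|\leq r+2-24\rho$ by item 1 of Lemma \ref{lem:spread}. If $|X|\geq10\rho$, then $|Y|<m/5$ by item 2. Applying (S1) to a column of $Y$ gives $|X|\leq\frac{m+\rho}2$. Since $m\geq100\rho$,
\[\nu_x(X)+|Y|\leq\frac{m+\rho}4+\rho+\frac m5\leq\frac{m-\rho}2\leq r+2.\]
This proves \eqref{eq:hall}.

\medskip
{\bf Case 2:} an edge $uv$ with $u\in A$ and $v\in B$. Here $\lambda=1$. Put
\begin{align*}
X&=\{a\in A\setminus N_P[u]\colon s(a,v)=-1\},&X_1&=\{a\in N_P(u)\colon s(a,v)=1\},\\
Y&=\{b\in B\setminus N_Q[v]\colon s(u,b)=-1\},&Y_1&=\{b\in N_Q(v)\colon s(u,b)=1\}.
\end{align*}
We must move unit masses from $\{x\}\cup X\cup Y_1$ to $\{y\}\cup Y\cup X_1$. By compatibility, $|X_1|,|Y_1|\leq1$. Of the $2r$ neighbors of $u$ in $A$, exactly $r+1-|X_1|$ are adjacent to $v$. Hence $|X|=r-1+|X_1|$, and likewise $|Y|=r-1+|Y_1|$.

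Since $r-1\geq\frac m2-2\rho$, we may apply item 3 of Lemma \ref{lem:spread}, with $(a_0,b_0)=(u,v)$, to subsets of $X$ and $Y$ of size $\min\{|X|,|Y|\}$. This moves that many units at cost $1$ each. The remaining units are moved as follows.
\begin{itemize}
\item If $|X_1|=|Y_1|=0$, move $x$ to $y$. The total cost is $(r-1)+3$.
\item If $|X_1|=|Y_1|=1$, move $x$ to $X_1$ and $Y_1$ to $y$. The total cost is $r+1+1$.
\item If $|X_1|=1$ and $|Y_1|=0$, move $x$ to $X_1$ and the unmatched vertex of $X$ to $y$. The total cost is $(r-1)+1+2$. The opposite case is symmetric.
\end{itemize}

{\bf Case 3:} an edge $uu'$ with $u,u'\in A$. Again $\lambda=1$. Inside $A$, we move $N_P(u')\setminus N_P(u)$ to $N_P(u)\setminus N_P(u')$. These sets have the same size, which is at most $k$, and distances within $A$ are at most $2$. This costs at most $2k$.

Inside $B$, we move $B\cap N(u)\setminus N(u')$ to $B\cap N(u')\setminus N(u)$. These sets have the same size $p$, and $p\leq r+2-24\rho$ by item 1 of Lemma \ref{lem:spread}. Take a maximal matching of $G$ between them. The unmatched vertices of the two sets are completely joined in $Q$, so each set has at most $k$ of them. We pair them arbitrarily at cost $2$ per pair. The total cost is at most $2k+p+k\leq r+2$.
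\end{proof}

\section{Proof of Theorem \ref{thm:construction}}
Li and Lu \cite[Proposition 1]{LL} proved that $(r,1)$ and $(r,2)$ are realizable for all $r\geq1$. We therefore assume $t\geq3$ and $r\geq5000\,t2^t$. As before, $k=t-1$ and $m=2r+t$, so that $m\geq10^4\,t2^t$. We need to find $P$, $Q$, and $S$ as in Proposition \ref{prop:criterion}.

\subsection{Construction of the blocks}
In this subsection $k\geq3$. The graphs $P$ and $Q$ will be assembled from pieces that resemble hypercubes. A {\em signing} of a graph $H$ is a map $\chi\colon V(H)\to\{\pm1\}$. It is {\em good} if $\sum_v\chi(v)=0$ and the edges whose ends have equal signs form a matching, possibly empty.

\begin{definition}
A {\em block} is a graph $H$ with $2^k\leq|V(H)|\leq2^{k+1}$, together with a list of $2k+1$ good signings, such that any two distinct vertices have equal signs in some signing of the list and opposite signs in another.
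\end{definition}

Repetitions in the list are allowed, so it is enough to exhibit at most $2k+1$ signings.

\begin{lemma}\label{lem:even}
For $1\leq\ell\leq k$, there is a $k$-regular block $H_\ell$ on $2^{k+1}-2^{k+1-\ell}$ vertices. Every even integer $n\geq k2^{k+1}$ is the order of a disjoint union of such blocks.
\end{lemma}

\begin{proof}
The vertices of $H_\ell$ are the pairs $(w,j)\in\{0,1\}^k\times\{0,1\}$ with $w_1+\cdots+w_\ell\geq1$. Join $(w,j)$ to $(w',j)$ by an edge of {\em direction $i$} if $w$ and $w'$ differ only in coordinate $i$. Join $(w,0)$ to $(w,1)$ by a {\em rung} if $w_1+\cdots+w_\ell=1$. A vertex on a rung misses exactly one direction, and any other vertex misses none. Thus $H_\ell$ is $k$-regular, and it has the stated order.

Consider the signings
\[\chi_0=(-1)^{w_1+\cdots+w_k+j},\qquad\chi_i=(-1)^{w_i}\chi_0\ \ (1\leq i\leq k),\qquad\chi_i'=(-1)^{jw_i}\chi_0\ \ (1\leq i\leq\ell).\]
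Under $\chi_0$, no edge has equal signs at its ends. Under $\chi_i$, the edges with equal signs are those of direction $i$. Under $\chi'_i$, they are the edges of direction $i$ with $j=1$ and the rungs with $w_i=1$. The ends of such a rung miss direction $i$. So we get a matching in each case.

The signings $\chi_0,\ldots,\chi_k$ sum to zero because they change sign with $j$. The sum of $\chi'_i$ is $2\sum_{w\colon w_i=1}(-1)^{w_1+\cdots+w_k}=0$. Hence all the signings are good.

Let $a=(w,j)$ and $a'=(w',j')$ be distinct. If $w\neq w'$, take $\chi=\chi_i$ with $w_i\neq w'_i$. If $w=w'$, take $\chi=\chi'_i$ with $i\leq\ell$ and $w_i=1$. In both cases $\chi(a)\chi(a')=-\chi_0(a)\chi_0(a')$. Therefore $H_\ell$ is a block.

Finally, write $n=p2^{k+1}-\sum_{i\in I}2^i$ with $p\geq k$ and $I\subseteq\{1,\ldots,k\}$. Take one copy of $H_{k+1-i}$ for each $i\in I$, and $2(p-|I|)$ further copies of $H_1$.
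\end{proof}

When $t$ is odd, so is $m$, and we need one more piece.

\begin{lemma}\label{lem:odd}
If $k\geq4$ is even, there is a block $F$ on $2^k$ vertices with a vertex $o$ such that $F-o$ has a $k$-regular spanning subgraph.
\end{lemma}

\begin{proof}
Let $F$ be the folded cube of degree $k+1$. Its vertices are the vectors of even weight in $\{0,1\}^{k+1}$, and two vectors are adjacent if they agree in exactly one coordinate. The $k+1$ signings $w\mapsto(-1)^{w_i}$ are good. Two distinct vertices differ in some coordinate, and they agree in another because $k+1$ is odd. So $F$ is a block.

Let $o$ be the zero vector. It suffices to find a perfect matching of $\Gamma=F-N_F[o]$, since removing it from $F-o$ leaves a $k$-regular graph. Represent each vector by its support or by the complement of its support, whichever has size at most $k/2$. Then $V(\Gamma)$ consists of the levels $L_i=\binom{[k+1]}{i}$ with $2\leq i\leq k/2$. Consecutive levels are joined by inclusion, and two sets in the top level $L_{k/2}$ are adjacent when they are disjoint. Any two consecutive levels induce a connected graph. So does the top level, which induces an odd graph.

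By the Gallai-Edmonds theorem (see \cite{LP}), there is a set $U\subseteq V(\Gamma)$, invariant under all automorphisms of $\Gamma$, such that a maximum matching misses exactly ${\rm odd}(\Gamma-U)-|U|$ vertices. Here ${\rm odd}(\cdot)$ counts the components of odd order. Invariance under permutations of $[k+1]$ shows that $U$ is a union of levels.

Consider a maximal run of consecutive levels outside $U$. If it contains the top level, it is one component of $\Gamma-U$. Otherwise it ends at some $L_i$ with $L_{i+1}\subseteq U$, and it contributes at most $|L_i|\leq|L_{i+1}|$ components. Hence $\Gamma-U$ has at most $|U|+1$ components, and a maximum matching misses at most one vertex. Since $|V(\Gamma)|=2^k-k-2$ is even, the matching is perfect.
\end{proof}

\subsection{Construction of the matrices}

\begin{proof}[Proof of Theorem \ref{thm:construction} for $t\geq4$]
Put $\rho=2^t=2^{k+1}$. If $m$ is even, let $n=m$, and let $R$ be a disjoint union of blocks $H_\ell$ with $n$ vertices in total. If $m$ is odd, then $k$ is even and $k\geq 4$. In this case let $n=m+1$, and let $R$ consist of one copy of $F$ together with blocks $H_\ell$ on the other $n-2^k$ vertices. Both choices are possible by Lemma \ref{lem:even}. Denote the blocks of $R$ by $C_1,\ldots,C_K$. Then $K\geq n/\rho\geq10^4t$.

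\medskip
{\bf Step 1: a matrix with zero row and column sums.}
Extend the list of signings of $C_i$ periodically to a sequence $\chi_{i,1},\ldots,\chi_{i,K}$. Since $2k+1<2t$, each signing of the list appears at least $5000$ times. Let $\varepsilon_{ij}$, for $1\leq i,j\leq K$, be independent uniformly random signs. Define an $n\times n$ matrix $S_0$ by
\[s(a,b)=\varepsilon_{ij}\,\chi_{i,j}(a)\,\chi_{j,i}(b)\qquad\mbox{for } a\in V(C_i),\ b\in V(C_j).\]
The restriction of a row or a column to any block is a good signing of that block. Hence all row and column sums vanish, and $S_0$ is compatible with two copies of $R$.

Let $a,a'$ be distinct vertices of the same block $C_i$. Then
\[\langle s_a,s_{a'}\rangle=\sum_{j=1}^K|V(C_j)|\,\chi_{i,j}(a)\chi_{i,j}(a').\]
This sum has at least $5000$ terms of each sign, and every term has absolute value at least $\rho/2$. Therefore
\begin{equation}\label{eq:same}
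|\langle s_a,s_{a'}\rangle|\leq n-5000\rho.
\end{equation}

Now let $a\in V(C_i)$ and $a'\in V(C_{i'})$ with $i\neq i'$. Then $\langle s_a,s_{a'}\rangle=\sum_j\varepsilon_{ij}\varepsilon_{i'j}\gamma_j$, where the numbers $\gamma_j$ are not random and $|\gamma_j|\leq|V(C_j)|$. The products $\varepsilon_{ij}\varepsilon_{i'j}$ are independent uniform signs, and $\sum_j\gamma_j^2\leq\rho n$. By Hoeffding's inequality \cite{Hoeffding}, the bound
\begin{equation}\label{eq:different}
|\langle s_a,s_{a'}\rangle|\leq\frac n{20}
\end{equation}
fails with probability at most $2\exp\big(-\frac{(n/20)^2}{2\rho n}\big)=2e^{-n/(800\rho)}$.

The same statements hold for columns. There are fewer than $n^2$ pairs of rows and pairs of columns in all. The function $n^2e^{-n/(800\rho)}$ is decreasing for $n\geq10^4t\rho$, so
\[2n^2e^{-n/(800\rho)}\leq2\cdot10^8\,t^2\,4^te^{-12.5t}<1.\]
We can thus fix the signs $\varepsilon_{ij}$ so that \eqref{eq:different} holds for any two rows, and any two columns, from different blocks. Since a block has at most $\rho$ vertices, $S_0$ is $\rho$-spread.

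\medskip
{\bf Step 2: adjusting the degrees.}
We need an $m\times m$ matrix with $r+2=\frac{m-k+3}2$ positive entries in each row and column. View the positive entries as the edges of a bipartite graph. To {\em delete} an edge is to change its entry to $-1$, which preserves compatibility. By K\H{o}nig's theorem, a regular bipartite graph decomposes into perfect matchings.

If $m$ is even, then $k$ is odd. Let $P$ and $Q$ be copies of $R$, and obtain $S$ from $S_0$ by deleting $\frac{k-3}2$ disjoint perfect matchings.

If $m$ is odd, let $P$ and $Q$ be copies of a $k$-regular spanning subgraph of $R-o$, which exists by Lemma \ref{lem:odd}. Put
\[X=\{a\neq o\colon s(a,o)=-1\},\qquad Y=\{b\neq o\colon s(o,b)=-1\}.\]
Both sets have size $\frac n2$ if $s(o,o)=1$, and both have size $\frac n2-1$ otherwise. By item 3 of Lemma \ref{lem:spread}, there is a perfect matching between them. Delete it, and then remove the row $o$ and the column $o$. Every remaining row and column has lost exactly one positive entry, so it now has $\frac{m-1}2$ of them. Obtain $S$ by deleting $\frac{k-4}2$ further disjoint perfect matchings.

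In both cases, $S$ is compatible with $(P,Q)$ and has $r+2$ positive entries in each row and column. Its row and column sums equal $3-k$, which gives (S1). At most $k/2$ entries were changed in any row or column, and at most one was removed. So each inner product changed by at most $2k+1\leq\rho$. Now \eqref{eq:same} and \eqref{eq:different} give (S2) and (S3), because
\[n-4999\rho\leq m-100\rho\qquad\mbox{and}\qquad\frac n{20}+\rho\leq\frac m{10}\leq m-100\rho.\]
Proposition \ref{prop:criterion} shows that $(r,t)$ is realizable.
\end{proof}

When $t=3$, more than half of the entries must be positive, so deletion from a balanced matrix cannot work. We use a cyclic construction instead.

\begin{proof}[Proof of Theorem \ref{thm:construction} for $t=3$]
Here $m=2r+3\geq240000$. Let $P$ and $Q$ be copies of the cycle on $\mathbb Z_m$. Take independent uniformly random signs $\varepsilon_1,\ldots,\varepsilon_{r-2}$, and form the cyclic word
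\[(w_i)_{i\in\mathbb Z_m}=(\varepsilon_1,-\varepsilon_1,\ldots,\varepsilon_{r-2},-\varepsilon_{r-2},\,-1,1,1,-1,1,1,-1).\]
It has $r+2$ positive letters, and no three of them are cyclically consecutive. Hence the symmetric matrix $S$ given by $s(a,b)=w_{a+b}$ is compatible with $(P,Q)$, and all its row sums equal $1$.

For $j\neq0$, the inner product of the rows $a$ and $a+j$ is $\Phi_j=\sum_iw_iw_{i+j}$. A term of this sum has mean zero unless both of its letters are among the last seven, or they form a pair $\varepsilon_p,-\varepsilon_p$. Thus $|{\rm E}\,\Phi_j|\leq\frac m2+7$ for $j=\pm1$, and $|{\rm E}\,\Phi_j|\leq7$ for all other $j\neq0$. Changing one sign $\varepsilon_p$ affects at most four terms, so it changes $\Phi_j$ by at most $8$. The bounded differences inequality \cite{McDiarmid} gives
\[\Pr\left(|\Phi_j-{\rm E}\,\Phi_j|>\frac m{20}\right)\leq2\exp\left(-\frac{2(m/20)^2}{64(r-2)}\right)\leq2e^{-m/6400}.\]
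Since $2me^{-m/6400}<1$, some choice of signs avoids all of these events. For that choice, $|\Phi_{\pm1}|\leq m-300$ and $|\Phi_j|\leq m/10$ for $j\neq0,\pm1$. So $S$ is $3$-spread, and Proposition \ref{prop:criterion} applies.
\end{proof}

Let $r(t)$ be the least $r$ for which $(r,t)$ is realizable. Theorems \ref{thm:upper} and \ref{thm:construction} place $r(t)/(t2^t)$ between $2^{-8}-o(1)$ and $5000$. We end with two questions about the remaining gap.

\begin{question}
Does $r(t)/(t2^t)$ converge as $t\to\infty$? Is $(r,t)$ realizable for every $r\geq r(t)$?
\end{question}

\end{document}
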